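# On the entanglement entropy of Ising and dimer models in the deconfined phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moessner and Sondhi mapped transverse field Ising models onto quantum dimer models, and argued that the paramagnet becomes a topologically ordered liquid. For the square lattice, we prove that the topological entanglement entropy of this liquid is exactly $\ln2$ at every field above the critical field of the ferromagnet. General arguments give only a lower bound, which gapped states can exceed. First, we obtain the value $\ln 2$ for Rényi entropies of integer index, with an exponentially small error and for any pattern of frustration. Next, we show that reflection positivity forbids spurious contributions to the von Neumann entropy of lattice polygons, throughout the phase of any state with an exact area law. The entropy is then the sum of a perimeter term, a constant per corner and the topological constant, up to a vanishing error. Finally, we apply this expansion to the unfrustrated and fully frustrated dimer models. For the former it holds in the entire deconfined phase.

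## I. Introduction

Quantum dimer models [1] supply some of the simplest Hamiltonians with liquid ground states. Modifying a construction of Fisher [2], Moessner and Sondhi [3] showed that a planar transverse field Ising model, frustrated or not, is a dimer model on a decorated dual lattice. At infinite field the ground state is the equal amplitude sum over coverings, as in other soluble models [4]. They argued that its topological order persists throughout the paramagnet.

A diagnostic which needs only one wavefunction came later. The entanglement entropy of a disc should contain a universal constant $-\gamma$, with $\gamma=\ln2$ for an Ising gauge theory [5–7]. Away from soluble points, this is supported by numerics [8], by the analysis of wavefunctions built from classical weights [9], by perturbation theory [10,11] and by arguments which assume that the remainder of the entropy is local [12]. Closest to our problem, Halász and Hamma [10] used the Ising mapping to give strong evidence that the second Rényi version of $\gamma$ is constant up to the transition.

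Locality cannot be taken for granted, however. Gapped, translation invariant states can have a *spurious* contribution to $\gamma$ [13], and what survives in general is a lower bound [14]. Recent remedies apply to stabilizer states or change the definition of $\gamma$ [15]. The area law now known to follow from a gap [16] does not control the constant.

The obstruction has an algebraic form. Liu and van Luijk [17] showed that a certain conditional mutual information vanishes asymptotically if and only if Haag duality holds. Duality is known at soluble points [18]. Elsewhere in a phase it holds for almost all cones, but it can fail along the lattice directions in which entropies are usually computed [19]. We shall exclude this failure by means of reflection positivity. That property has been related to canonical purification in invertible phases [20], and to topological order and duality in frustration-free models [21].

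In this paper we determine $\gamma$ without a small parameter. Let $\Gamma_c$ be the critical field of the square lattice ferromagnet. For the unfrustrated and fully frustrated dimer models at every $\Gamma>\Gamma_c$, we prove that a lattice polygon $P$, magnified by an integer $L\to\infty$, has von Neumann entropy

$$S(LP)=\alpha L|\partial P|+\kappa N_c-N_b\ln2+o(1).\tag{1.1}$$

Here $N_c$ counts corners, $N_b$ counts boundary curves, and $\alpha,\kappa$ do not depend on $P$.

We begin with percolation estimates for the paramagnet, and use them to treat Rényi entropies for arbitrary couplings. We then prove a general form of Eq. (1.1) for reflection positive states and verify its hypotheses for dimers. We end with comments on other models and on what remains open.

## II. The deconfined phase as a percolation problem

We place Ising spins at the corners of unit squares, called *cells*, in a finite box $\Lambda$ with free boundaries:

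$$H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma_i^x,\qquad |J_{ij}|\le J.\tag{2.1}$$

The field $\Gamma_c$ is the zero temperature critical field for $J_{ij}=J$, and we assume $\Gamma>\Gamma_c$. Positive constants $c,C$ may change from line to line.

The construction of Ref. [3] puts a cluster of dimer sites in each cell, with one leg crossing each side. The leg crossing $ij$ is occupied when $\tau_{ij}=\mathrm{sgn}(J_{ij})\sigma_i^z\sigma_j^z=-1$, where $\mathrm{sgn}\,0=1$. The number of occupied legs is odd in a frustrated cell and even otherwise. The legs and the internal dimers of a cluster determine each other.

Each cell thus has eight states. The coverings span the subspace of the tensor product in which neighbouring cells agree on their common leg. Our entropies refer to this tensor product. Since the internal dimers record the legs, link occupation numbers give the same entropies, however the cut legs are assigned.

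The sector of Eq. (2.1) even under spin reversal is the dimer model

$$H_D=-\sum_{\langle ij\rangle}|J_{ij}|\tau_{ij}-\Gamma\sum_iT_i,\tag{2.2}$$

where $T_i$ reverses the legs around site $i$. Its ground state has amplitudes $\sqrt2\,\psi(\sigma)$, where $\psi>0$ is the normalised Ising ground state.

In imaginary time, Eq. (2.1) becomes the continuum limit of a stack of classical Ising planes. The random cluster representation of the ferromagnet has bridges between neighbouring time lines and cuts along them [22]. Their conditional rates lie in $[J,2J]$ and $[\Gamma,2\Gamma]$. It obeys the FKG inequality and is monotone in the couplings and boundary conditions. We need two further facts.

The first is Newman's comparison [23], valid on any graph and for any signs. *If the spins fixed on a set $W$ are changed, the joint law of the spins on a set $X$ changes in total variation by at most the probability that $X$ is connected to $W$ in the ferromagnetic random cluster measure wired on $W$.*

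To recall the reason, opening a bond multiplies the number of compatible spin configurations by $1/2$ if it joins different clusters. Otherwise the factor is $1$ for the ferromagnet and $0$ or $1$ for the signed model. Both signed measures are therefore dominated by the ferromagnetic one. Explore the ferromagnetic cluster of $W$ in a monotone coupling of all three. It is surrounded by closed bonds, so beyond it the signed systems have the same law.

The second fact is sharpness. For $\Gamma>\Gamma_c$, the two-point function of the ferromagnet decays exponentially in space and imaginary time (Björnberg and Grimmett [22], Theorem 1.1). For a cube $B$ with plus spins outside, the Simon–Lieb inequality [24] reads

$$\langle\sigma_x\rangle_B^+\le\sum_{y\in B,\,z\notin B}\tanh K_{yz}\,\langle\sigma_x\sigma_y\rangle_B ,$$

where $K_{yz}$ are the classical couplings. The continuum limit of the right side is exponentially small in the distance from $x$ to the surface.

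Call a site times a unit time interval a *block*. A block is uncut with probability at least $e^{-2\Gamma}$. By the FKG inequality, in a wired cube of radius $r$,

$$\Pr(\text{central block is connected to the surface})\le Ce^{-cr}.\tag{2.3}$$

A gap follows. The conditional law of one time slice, given another at distance $t$, is the Markov kernel $\psi^{-1}e^{-t(H-E_0)}\psi$. By the two facts above, its rows differ in total variation by at most $C|\Lambda|e^{-ct}$. An excited state divided by $\psi$ is a nonconstant eigenfunction with eigenvalue $e^{-t(E-E_0)}$. Taking $t\to\infty$ gives

$$E_1-E_0\ge c,\tag{2.4}$$

uniformly in $\Lambda$ and in all couplings with $|J_{ij}|\le J$.

## III. The Rényi entropy as the free energy of a line defect

Take disjoint regions $P_1,P_2,P_3$ in the interior of $\Lambda$, and write $P_X=\bigcup_{k\in X}P_k$. We require that:

- each of the seven nonempty unions is bounded by one simple closed lattice curve;
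- these curves have at most $Kr$ sites in any square of side $r\ge1$;
- no square of side $L$ meets all three regions and their exterior.

Let $\mathcal N$ be the total length of the curves, and let $S^{(n)}(P)=(1-n)^{-1}\ln\mathrm{Tr}\rho_P^n$ in the dimer ground state. We shall show that *for every integer $n\ge2$, every $\Gamma>\Gamma_c$ and arbitrary couplings $|J_{ij}|\le J$,*

$$\Big|\sum_{X\ne\emptyset}(-1)^{|X|+1}S^{(n)}(P_X)+\ln2\Big|\le C\mathcal N e^{-cL},\tag{3.1}$$

*with constants depending only on $n,K,J,\Gamma$.* The sum is the Kitaev–Preskill combination [6].

### A. The replicated Ising model

For a disc $P$, fix the spins $\sigma_\partial$ on its boundary. Regard $\psi$ as a matrix $M_{\sigma_\partial}$ indexed by the interior and exterior spins.

The dimers on either side determine the spins on that side, including $\sigma_\partial$, up to reversal. Holding one boundary spin up removes the ambiguity, and $\rho_P$ becomes the direct sum of the matrices $2M_{\sigma_\partial}M_{\sigma_\partial}^T$ (compare Ref. [10]). Restoring the sum over that spin,

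$$\mathrm{Tr}\rho_P^n=2^{n-1}R(P),\qquad R(P)=\sum_{\sigma_\partial}\mathrm{Tr}\big(M_{\sigma_\partial}M_{\sigma_\partial}^T\big)^n.\tag{3.2}$$

The prefactor contributes $-\ln2$ to each entropy, and hence to the alternating sum. It remains to show that $\ln R$ cancels.

Each factor of $\psi$ is a path integral over a half space $t\ge0$. Thus $R(P)=Z(P)/Z(\emptyset)$, where $Z(P)$ describes $2n$ half spaces arranged in a cycle and glued at $t=0$. Successive pairs share alternately their interior and their exterior spins. All of them share $\sigma_\partial$, and we call these sites the *defect*.

We measure distances by projection onto $\mathbb Z^2\times\mathbb R$, so that blocks and cubes include all replicas. A cube which misses the defect consists of $n$ ordinary cubes. Our bounds will be uniform in the time extent, which is sent to infinity at the end.

### B. Absence of order along the defect

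Consider the uniform ferromagnet on the replicated graph. Let $\vartheta(r)$ be the supremum, over positions, of the probability in Eq. (2.3). We show that it still decays exponentially.

Divide a cube of radius $r$ into concentric shells of thickness $w\simeq(\ln r)^2$. The cube contains $O(r)$ defect sites, so at least half of the shells contain $O(w)$ of them. Take such a shell, wired on both sides. By averaging over radii, its middle third contains a cubical surface of blocks $\Sigma$ with

$$\sum_z e^{-c\,\mathrm{dist}(z,\Sigma)}\le C,\tag{3.3}$$

where $z$ runs over the defect sites of the shell.

For $y\in\Sigma$, let $d_y$ be the smaller of $w/4$ and the distance from $y$ to the defect. By Eq. (2.3), $y$ is connected to the boundary of the shell with probability at most $Ce^{-cd_y}$. This probability is also bounded away from one, since an absence of bridges and a bounded number of cuts isolate $y$. The FKG inequality now gives

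$$\Pr(\text{shell is not crossed})\ge\exp\Big(-C\sum_{y\in\Sigma}e^{-cd_y}\Big).$$

The sum is bounded, by Eq. (3.3) and because $r^2e^{-cw}\to0$. Each of these shells therefore blocks the connection with probability at least $c$, whatever happens in the others. Hence $\vartheta(r)\le\exp[-cr/(\ln r)^2]$ for large $r$.

A connection to radius $2r+2$ requires one to radius $r$ and a crossing of the remaining shell. The crossing has probability at most $Cr^2\vartheta(r)$, by a union bound over its starting block. Conditioning on that shell gives

$$\vartheta(2r+2)\le Cr^2\vartheta(r)^2 .$$

Thus $f(r)=16Cr^2\vartheta(r)$ obeys $f(2r+2)\le f(r)^2$. We have seen that $f<1$ at some scale, and iteration yields

$$\vartheta(r)\le Ce^{-cr}.\tag{3.4}$$

### C. The cancellation

Replace $J_{ij}$ by $sJ_{ij}$, with $0\le s\le1$. At $s=0$ one has $R(P)=2^{-(n-1)|\partial P|}$, and the perimeters cancel in the alternating sum. Moreover,

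$$\partial_s\ln R(P)=\sum_{\langle ij\rangle}J_{ij}\int_0^\infty dt\,\big[\epsilon_P(ij,t)-\epsilon_\emptyset(ij,t)\big],$$

where $\epsilon_P$ is $\langle\sigma_i\sigma_j\rangle$ at depth $t$, summed over the $2n$ half spaces.

If two replicated graphs are isomorphic within distance $r$ of $(ij,t)$, their values of $\epsilon$ differ by at most $Ce^{-cr}$. This follows from Eq. (3.4) and Newman's comparison. The graphs are isomorphic when the regions agree locally. They are also isomorphic when the regions are locally complementary, as one sees by advancing the cycle of half spaces by one step.

The square of side $L$ about $ij$ misses one of the four regions. If it misses $P_k$, pair each $X\not\ni k$ with $X\cup\{k\}$. If it misses the exterior, pair $X$ with its complement in $\{1,2,3\}$. Either way the eight terms, including $X=\emptyset$, cancel in pairs up to $Ce^{-cL}$.

They also cancel up to $Ce^{-c\delta}$ at distance $\delta$ from all the defects. Summing the smaller of these bounds over $ij$, and integrating over $t$ and $s$, proves Eq. (3.1).

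## IV. Reflection positive states and their canonical purifications

The replica argument says nothing about $n\to1$, and for the von Neumann entropy we need a different one. It applies to any system on the infinite plane with finitely many states per cell.

A *polygon* is a finite union of cells whose boundary consists of $N_b$ disjoint simple closed curves. These have $N_c$ corners, horizontal length $N_h$ and vertical length $N_v$. We write $U\omega$ for the state $\omega$ transformed by $U$, and $O(r^{-\infty})$ for decay faster than any power. We make three assumptions.

**(i)** There is a pure, translation invariant reference state $\omega_0$ in which every polygon has entropy $\alpha_0(N_h+N_v)-\gamma N_b$.

**(ii)** The state $\omega$ lies in its phase: $\omega=U(1)\omega_0$, where $\dot U=-iUK(t)$ and $U(0)=1$. Here $K=\sum_XK_X$ is a translation invariant sum of Hermitian terms, continuous in $t$. They are supported on squares $X$ and have norm $O(\mathrm{side}^{-\infty})$. In infinite volume $U$ is understood as an automorphism. Quasi-adiabatic continuation supplies such a $U$ along a uniformly gapped path [25].

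**(iii)** The state $\omega$ is reflection positive [26] about a horizontal and a vertical lattice line. That is, $\omega(x\,\theta x)\ge0$ for all operators $x$ on one side. The reflection $\theta$ is an antilinear involutive automorphism taking the operators of each cell to those of its mirror image.

*Under these assumptions there are constants $\alpha_h,\alpha_v,\kappa$ such that, in the state $\omega$ and for every polygon $P$,*

$$S(LP)=L(\alpha_hN_h+\alpha_vN_v)+\kappa N_c-\gamma N_b+o(1),\tag{4.1}$$

*with the same $\gamma$ as in (i).* This section prepares the proof and the next completes it.

### A. Local changes of the entropy

Let $D$ and $B$ be disjoint finite sets of cells. A finite region $P$ divides them into parts $D_1,B_1$ inside it and $D_2,B_2$ outside it. For any state $\phi$, define

$$\Delta=S(D|B_1)+S(D|B_2).\tag{4.2}$$

This is the quantity in axiom A1 of the entanglement bootstrap [27]. It is unchanged by a unitary $w$ supported in $D$.

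For any system $Y$ disjoint from $DB$, strong subadditivity and weak monotonicity give

$$0\le S(D_1|B_1)-S(D_1|B_1Y)\le I(D:Y|B_1)\le\Delta .$$

Take $Y=P\setminus DB$ and apply this to $\phi$ and to $w\phi$. Writing $\delta_wS$ for the change of an entropy under $w$, we obtain

$$|\delta_wS(P)-\delta_wS(D_1B_1)|\le\Delta.\tag{4.3}$$

Taking for $Y$ a purification of $DB$ gives instead

$$|\delta_wS(D_2B_2)-\delta_wS(D_1B_1)|\le\Delta.\tag{4.4}$$

When $\Delta$ is small, the change is thus determined locally and is the same for the two sides.

In $\omega_0$, let $D$ be a disc and $B$ the surrounding ring, one cell thick, divided into two arcs. Substituting (i) gives

$$\Delta=0,\qquad I(B_1:B_2)=4\alpha_0.\tag{4.5}$$

### B. Cutting the evolution

We next factorise $U$, in a manner familiar from work on gapped phases [28]. For a finite set of cells $\mathcal C$, let $U_{\mathcal C}$ be the evolution with all terms meeting $\mathcal C$ deleted, and put $\omega_{\mathcal C}=U_{\mathcal C}(1)\omega_0$. A superscript $P$ deletes the terms straddling $\partial P$, where $P$ may also be a half plane.

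Suppose that $\mathcal C$ crosses $\partial P$ transversally at a bounded number of points $z\in\mathcal Z$, in the sense that every cell $x$ obeys

$$\mathrm{dist}(x,\mathcal Z)\le C\,[1+\mathrm{dist}(x,\mathcal C)+\mathrm{dist}(x,\partial P)].\tag{4.6}$$

Then there are unitaries $a$ and $u$ with

$$u\,\omega=a\,\omega_{\mathcal C},\qquad \|u-u_r\|=O(r^{-\infty}).\tag{4.7}$$

Here $a$ is a product across $\partial P$, and $u_r$ is a unitary supported within distance $r$ of $\mathcal Z$. The bound is uniform over geometries obeying Eq. (4.6).

To see this, set $b=UU_{\mathcal C}^\dagger$ and $a=U^PU_{\mathcal C}^{P\dagger}$. These solve $\dot b=-iGb$ and $\dot a=-iG^Pa$, with norm convergent generators

$$G=U(K-K_{\mathcal C})U^\dagger,\qquad G^P=U^P(K^P-K^P_{\mathcal C})U^{P\dagger}.$$

The unitary $u=ab^\dagger$, at $t=1$, satisfies the first relation in Eq. (4.7). Its adjoint is $ava^\dagger$, where $v=a^\dagger b$ is generated by $a^\dagger(G-G^P)a$.

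Only squares $X$ meeting $\mathcal C$ contribute to $G-G^P$. By Lieb–Robinson bounds [25], each contribution is localised about $X$ with tails $O(r^{-\infty})$. Its norm decays faster than any power of both the side of $X$ and $\mathrm{dist}(X,\partial P)$. Conjugation by $a$, a composition of two evolutions, preserves these properties.

Assign each $X$ to the nearest $z$. By Eq. (4.6), $u^\dagger$ is generated by a sum $\sum_zg_z(t)$ in which $g_z$ is localised about $z$ with uniform tails $O(r^{-\infty})$. Replacing $g_z$ by its normalised partial trace onto the $r$-neighbourhood of $z$ defines $u_r$ and proves Eq. (4.7).

When the crossings are far apart, $u_r=\prod_zu_{r,z}$. Suppose that the other crossings recede and that the geometry seen from $z$ stabilises on every finite scale. The same bounds show that $u_{r,z}$ converges to a limit depending only on the limiting geometry.

### C. Haag duality from reflection positivity

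Haag duality for a half plane says that, in the Hilbert space of $\omega$, the von Neumann algebra of one side is the full commutant of that of the other. We prove it for the mirror lines in (iii), in three steps.

*A matrix inequality.* Identify vectors in $\mathbb C^k\otimes\mathbb C^k$ with matrices, so that $x\otimes\bar y$ acts as $\varphi\mapsto x\varphi y^\dagger$. Let $\rho$ be a density matrix with $\mathrm{Tr}\,\rho(x\otimes\bar x)\ge0$ for all $x$. Let $\lambda$ be its largest eigenvalue and $\nu$ its left marginal. The matrix $\sqrt\nu$, viewed as a vector, is the canonical purification of $\nu$. We claim that

$$\langle\sqrt\nu\,|\rho|\sqrt\nu\,\rangle\ge\lambda^2.\tag{4.8}$$

Diagonalising the positive form $\mathrm{Tr}\,\rho(x\otimes\bar y)$ gives $\rho=\sum_jc_j\otimes\bar c_j$. Thus $\rho$ maps positive matrices to positive matrices. So does the projector $\lim_p(\rho/\lambda)^p$, and there is therefore a normalised top eigenvector $\varphi\ge0$.

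The partial trace of $\rho\ge\lambda|\varphi\rangle\langle\varphi|$ gives $\nu\ge\lambda\varphi^2$. As the square root is operator monotone, $\sqrt\nu\ge\sqrt\lambda\,\varphi$. Hence $\langle\varphi|\sqrt\nu\rangle\ge\sqrt\lambda$, which proves Eq. (4.8).

*Cutting out a nearly pure patch.* For a large square in $\omega$, the eigenvalue $\lambda$ is typically exponentially small in the perimeter. We repair this by operations which act separately on the two sides of the mirror.

Let $Q$ be a square of side $2m$ centred on the mirror. The mirror divides the surrounding ring $B$ into $B_1$ and $B_2$. Purify the restriction of $\omega_0$ to $QB$ by a system $E$. Equation (4.5) says that $I(Q:E|B_1)=0$.

The structure theorem for quantum Markov chains [29] then decomposes the state on $QB_1E$ as $\bigoplus_jp_j\,\rho^j_{QB_1'}\otimes\rho^j_{B_1''E}$. By uniqueness of purification, isometries on $B_1$ and on $B_2$ bring the full state to the form

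$$\sum_j\sqrt{p_j}\,|j\rangle_1|j\rangle_2\,|\varphi_j\rangle_{QB_1'B_2'}\,|\chi_j\rangle_{EB_1''B_2''}.$$

Both sides hold $j$, so its entropy is at most $I(B_1:B_2)=4\alpha_0$. Discarding $j$ and the doubly primed factors leaves a state with an eigenvalue at least $\max_jp_j\ge\lambda_0\equiv e^{-4\alpha_0}$.

Now use Eq. (4.7), with $\mathcal C=B$ and $P$ the left half plane. On $QB$, the state $\omega_{\mathcal C}$ differs from $\omega_0$ only by a unitary on $Q$. Applied to $u\omega$, the product unitary $a^\dagger$ followed by the operations above therefore yields an eigenvalue at least $\lambda_0$. Fix $r$, independently of $m$, so that $\|u-u_r\|\le\lambda_0/4$. Applied to $u_r\omega$, the same operations yield an eigenvalue at least $\lambda_0/2$.

We cannot apply $u_r$, as it straddles the mirror. Instead we completely depolarise the $r$-neighbourhood of the two crossings, whose Hilbert space has a fixed dimension $k_r$. This channel $\mathcal T$ is a product across the mirror. It is the average over $k_r^2$ unitaries, one of which is the identity, so

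$$\mathcal T\omega=\mathcal T(u_r\omega)\ge k_r^{-2}\,u_r\omega .$$

We have thus found left and right channels which turn $\omega$ into a finite-dimensional state with an eigenvalue at least $\lambda_0/(2k_r^2)$.

To make them mirror images, let each side choose at random between its own channel and the reflection of the other's, and record the choice. This costs a factor $1/4$. The resulting state $\rho_m$ inherits reflection positivity from $\omega$, and has an eigenvalue at least $\lambda_*=\lambda_0/(8k_r^2)$ for all large $m$.

In the Heisenberg picture, the left channel is a unital completely positive map $E_m$. It takes operators on the left half of $Q$ and an ancilla to operators on the left half plane. Every operation was localised near $B$, up to tails $O(m^{-\infty})$ at the centre. Hence, for each local $x$,

$$\|E_m(x)-x\|\to0.\tag{4.9}$$

*The limit.* Any state $\nu$ on a $C^*$-algebra has a canonical purification $\Omega_\nu$, with

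$$\Omega_\nu(y\otimes\bar x)=s_\nu(x,y)=\mathrm{Tr}(\nu^{1/2}x^\dagger\nu^{1/2}y),$$

understood in the standard representation. We use two known facts [30]. First, $s_\nu$ is the largest positive sesquilinear form obeying

$$|s(x,y)|^2\le\nu(x^\dagger x)\,\nu(yy^\dagger).\tag{4.10}$$

Second, if $\nu$ is a factor state, then $\Omega_\nu$ is pure and its left and right algebras are each other's commutants.

Let $\nu$ be the restriction of $\omega$ to the left half plane. It is a factor state because $\omega$ is pure. Put $\nu_m=\nu\circ E_m$, the left marginal of $\rho_m$.

By the Kadison–Schwarz inequality, the form $s_\nu(E_mx,E_my)$ obeys Eq. (4.10) for $\nu_m$. Maximality and Eq. (4.9) then give $\liminf s_{\nu_m}(x,x)\ge s_\nu(x,x)$. Conversely, every limit point of $s_{\nu_m}$ obeys Eq. (4.10) for $\nu$, and so is at most $s_\nu$. By polarisation, $\Omega_{\nu_m}\to\Omega_\nu$ on local operators. Also $\rho_m\to\omega$ on local operators, by Eq. (4.9).

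Equation (4.8) bounds the trace distance between $\rho_m$ and $\Omega_{\nu_m}$. In the limit,

$$\|\omega-\Omega_\nu\|\le2\sqrt{1-\lambda_*^2}<2 .$$

Inequivalent pure states are at distance $2$. The representations of $\omega$ and $\Omega_\nu$ are therefore equivalent, and Haag duality holds for $\omega$.

We now invoke Theorem A of Ref. [17]. Let $D$ be a fixed square centred on the line, and $B$ its complement in a larger concentric square, divided by the line. The theorem states that Haag duality implies $\Delta\to0$ as the larger square grows.

With Eqs. (4.3) and (4.4), this has the following consequence. *For a fixed local unitary $w$, the change $\delta_wS(P)$ tends to a limit as $P$ comes to agree with a horizontal or vertical half plane, and the state with $\omega$, on ever larger squares. The limit depends neither on what happens further away nor on which side of the line $P$ occupies.*

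## V. The von Neumann entropy as a sum of local terms

### A. The expansion

Fix a polygon $P$ and take integers $L\ge4\ell$, with $\ell$ large. For each cell, let $\xi_1,\xi_2$ be the distances of the coordinates of its centre from $L\mathbb Z$. Let $\mathcal C$ consist of the cells within distance $3L$ of $LP$ for which

$$\max(\xi_1,\xi_2)=\ell+\tfrac12,\qquad\text{or}\qquad\max(\xi_1,\xi_2)>\ell\ \text{ and }\ |\xi_1-\xi_2|\le1 .$$

These form square frames around the points of $L\mathbb Z^2$, joined by diagonal corridors.

Two kinds of component of the complement of $\mathcal C$ straddle $\partial(LP)$. There is a square of side $2\ell$ at each point of $L\mathbb Z^2$ on the boundary, and a staircase hexagon along each segment between such points. The ring around each lies in $\mathcal C$, and the boundary divides it into two arcs.

There are two crossings per segment. Equation (4.6) holds with an absolute constant, since the frames cross the boundary at right angles and the diagonals recede from it linearly. As $\ell\to\infty$, each crossing comes to look like a straight boundary cut by one perpendicular row of cells.

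We first compare $\omega$ with $\omega_{\mathcal C}$. By Eq. (4.7), $S(LP)$ is the same in $\omega_{\mathcal C}$ as in $u\omega$.

The states $u_{r+1}\omega$ and $u_r\omega$ differ by a unitary on $O(r^2)$ cells, within $O(r^{-\infty})$ of the identity. The difference of their entropies is a difference of conditional entropies of those cells which lie in $LP$. By the Alicki–Fannes inequality [31], states at trace distance $\varepsilon$ have values of $S(X|Y)$ differing by $O(\varepsilon\ln\dim X+\varepsilon|\ln\varepsilon|)$, whatever the size of $Y$. Summing over $r$, we may replace $u$ by $u_r$ at a cost $O(r^{-\infty})$, uniformly in $\ell$ and $L$.

At fixed $r$, apply the factors $u_{r,z}$ one at a time. By Secs. IV B and IV C, each change of entropy converges as $\ell\to\infty$. The limit depends only on $r$ and on whether the boundary at $z$ is horizontal or vertical. These limits converge as $r\to\infty$, by the same continuity bound. Thus, for some constants $\delta_h,\delta_v$,

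$$S_{\omega_{\mathcal C}}(LP)-S_\omega(LP)\longrightarrow2N_h\delta_h+2N_v\delta_v\tag{5.1}$$

as $\ell\to\infty$, uniformly in $L\ge4\ell$.

We next compare $\omega_{\mathcal C}$ with $\omega_0$. The evolution $U_{\mathcal C}$ is a product over the components of the complement of $\mathcal C$. Those lying on one side of the boundary do not change the entropy. For each of the others, $\Delta=0$ by Eq. (4.5), irrespective of which other factors have been applied. By Eqs. (4.3) and (4.4), each contributes an amount which depends only on its shape and on how the boundary passes through it.

The contribution of a square depends on $\ell$ but not on $L$. There are $N_h-N_c/2$ squares crossed horizontally, $N_v-N_c/2$ crossed vertically, and $N_c$ at corners, of four orientations. Condition (iii) implies that entropies are invariant under both reflections. We may therefore average over the four mirror images of $P$, which gives all corners the same weight. Together with (i) and Eq. (5.1), this yields

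$$S(LP)=N_hA_h(\ell,L)+N_vA_v(\ell,L)+N_c\,\kappa(\ell)-\gamma N_b+\varepsilon_P(\ell,L).\tag{5.2}$$

The coefficients do not depend on $P$, and $\sup_{L\ge4\ell}|\varepsilon_P|\to0$ as $\ell\to\infty$.

It remains to identify the coefficients. Define

$$a_h(L)=\tfrac12\big[S(2L\times L)-S(L\times L)\big],$$

and $a_v$ likewise, and put $k(L)=\tfrac14[S(L\times L)-2a_h-2a_v+\gamma]$. Equation (5.2), applied to rectangles, shows that $a_h-A_h$, $a_v-A_v$ and $k(L)-\kappa(\ell)$ tend to zero uniformly in $L\ge4\ell$. In particular $k(L)$ is a Cauchy sequence. Calling its limit $\kappa$, we have

$$S(LP)=N_ha_h(L)+N_va_v(L)+\kappa N_c-\gamma N_b+o(1).$$

Apply this to rectangles of sides $2p\times p$ and $p\times p$. It gives $a_h(pL)=p\,a_h(L)+o(1)$ for every fixed integer $p$.

The case $p=2$ shows that $g(L)=\lim_ja_h(2^jL)/(2^jL)$ exists, and that

$$|a_h(L)-Lg(L)|\le\sup_{L'\ge L}|a_h(2L')-2a_h(L')|\to0 .$$

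The general case gives $g(pL)=g(L)$, so $g$ is a constant $\alpha_h$. The same argument applies to $a_v$. This proves Eq. (4.1).

### B. The even and odd dimer models

Let $|J_{ij}|=J$, with all cells unfrustrated or all frustrated. These are the even and odd Ising gauge theories of Ref. [3]. In terms of legs, Eq. (2.2) has all the symmetries of the square lattice. We check the three assumptions.

For (i), take the equal amplitude state. It is the toric code state written in leg variables, and is pure. The patterns of legs crossing $\partial P$ are subject to one parity constraint per boundary curve. They are equally likely and label the Schmidt decomposition. Hence $S(P)=(|\partial P|-N_b)\ln2$.

For (ii), switch on the couplings as $sJ_{ij}$. The gap (2.4) is uniform in $s$ and $\Lambda$. The quasi-adiabatic generator is built from $H_D$ and $\partial_sH_D$, which preserve the space of coverings, so the gap within that space suffices. By Ref. [25], the finite volume ground states converge to $\omega=U(1)\omega_0$, with $U$ of the required form.

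For (iii), take $\Lambda$ symmetric about a lattice line. Let $\theta$ be the mirror combined with complex conjugation in the leg basis, and share each $\tau_{ij}$ equally between the cells containing it. A flip $T_i$ on the line has the form $t_i\,\theta t_i$. Therefore

$$-H_D=h+\theta h+\Gamma\sum_it_i\,\theta t_i ,$$

with $h$ and $t_i$ supported on the left.

Identify vectors with matrices, as before. By the Trotter formula, $e^{-tH_D}$ preserves positive matrices. The equal amplitude state is the positive matrix $\sum_\eta|\eta\rangle\langle\eta|$, where $|\eta\rangle$ is the sum of left coverings with pattern $\eta$ on the line. Letting $t\to\infty$, the ground state is a positive matrix $\varphi$. Then

$$\langle x\,\theta x\rangle=\mathrm{Tr}(\varphi x\varphi x^\dagger)\ge0,$$

and this survives the infinite volume limit.

Rotation symmetry gives $\alpha_h=\alpha_v$. This establishes Eq. (1.1) for both models at every $\Gamma>\Gamma_c$.

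For example, let $P_1$ and $P_2$ be adjacent unit squares, and $P_3$ the $2\times1$ rectangle above them. Lengths and corners cancel in the Kitaev–Preskill sum of the magnified regions, which therefore tends to $-\ln2$.

## VI. Comments on other models and on open questions

Equation (4.1) makes no use of Ising variables. String-net states obey (i) when their links are shared between cells, with $\gamma$ the logarithm of the total quantum dimension [7]. Every reflection positive state connected to one of them as in (ii) therefore has exactly that $\gamma$. This includes non-abelian phases. Conversely, a state obeying (i) and (ii) which has a spurious constant for lattice polygons cannot be reflection positive about both axes.

The result also allows dynamical charges. Draw the toric code with qubits on a square lattice and with $X$ and $Z$ plaquettes in a checkerboard, and take cells of $2\times2$ qubits. Assumption (i) holds with $\alpha_0=\gamma=\ln2$. Uniform fields along both $x$ and $z$ are real, and every plaquette cut by a mirror has the form $t\,\theta t$. The zero temperature Gibbs states on tori are therefore reflection positive [26]. Equation (1.1) follows at all fields which can be reached from zero while the four lowest states stay uniformly separated from the rest. These include a neighbourhood of zero field [32].

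Three limitations should be stated. First, we have no rate for the error in Eq. (4.1), in contrast to Eq. (3.1). Second, for frustrated couplings the deconfined phase is expected to extend below $\Gamma_c$. For the fully frustrated model, Eq. (1.1) continues to hold there as long as the gap (2.4) stays open, but we have not located that threshold. Third, we do not treat the critical point or the whole confined phase. For the unfrustrated model, Eq. (4.1) with a product reference state gives $\gamma=0$ for as long as the dimer gap persists from $\Gamma=0$.

## VII. Summary

The dimer liquids obtained from square lattice Ising paramagnets have topological entanglement entropy exactly $\ln2$ at every field above the ferromagnetic critical field. For integer Rényi index this holds with any frustration and with an exponentially small error, because the replica line defect does not order. For the von Neumann entropy it holds in the even and odd gauge theories, as part of an expansion into perimeter, corner and topological terms. That expansion follows from reflection positivity throughout the phase of any state with an exact area law.

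## References

1. D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61**, 2376 (1988).
2. M. E. Fisher, J. Math. Phys. **7**, 1776 (1966).
3. R. Moessner and S. L. Sondhi, Phys. Rev. B **68**, 054405 (2003).
4. G. Misguich, D. Serban and V. Pasquier, Phys. Rev. Lett. **89**, 137202 (2002); A. Kitaev, Ann. Phys. **303**, 2 (2003).
5. A. Hamma, R. Ionicioiu and P. Zanardi, Phys. Rev. A **71**, 022315 (2005).
6. A. Kitaev and J. Preskill, Phys. Rev. Lett. **96**, 110404 (2006).
7. M. Levin and X.-G. Wen, Phys. Rev. Lett. **96**, 110405 (2006).
8. S. Furukawa and G. Misguich, cond-mat/0612227; J.-M. Stéphan, G. Misguich and V. Pasquier, arXiv:1108.1699.
9. S. Papanikolaou, K. S. Raman and E. Fradkin, arXiv:0709.0729; C. Castelnovo and C. Chamon, Phys. Rev. B **77**, 054433 (2008).
10. G. B. Halász and A. Hamma, arXiv:1206.4223.
11. I. H. Kim, arXiv:1210.2360.
12. T. Grover, A. M. Turner and A. Vishwanath, arXiv:1108.4038.
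13. L. Zou and J. Haah, Phys. Rev. B **94**, 075151 (2016), developing an example of S. Bravyi; D. J. Williamson, A. Dua and M. Cheng, Phys. Rev. Lett. **122**, 140506 (2019).
14. I. H. Kim, M. Levin, T.-C. Lin, D. Ranard and B. Shi, arXiv:2302.00689; M. Levin, arXiv:2408.04592.
15. P. Han *et al.*, arXiv:2604.27053; I. H. Kim, A. Kitaev and D. Ranard, arXiv:2611.39255.
16. OpenAI, *A two-dimensional area law from a global spectral gap*, preprint (2026), github.com/openai/math.
17. R. Liu and L. van Luijk, arXiv:2609.13550.
18. Y. Ogata, D. Pérez-García and A. Ruiz-de-Alarcón, arXiv:2509.23734; K. Kato and Y. Ogata, arXiv:2610.38821.
19. R. Liu, L. van Luijk, P. Naaijkens, Y. Ogata, A. Stottmeister, D. Wallick and H. Wilming, arXiv:2612.03617.
20. N. Sopenko, arXiv:2509.01711.
21. Z. Liu and Z. Zhao, arXiv:2510.20662; P. Naaijkens, D. Penneys and D. Wallick, arXiv:2605.10693.
22. J. E. Björnberg and G. R. Grimmett, J. Stat. Phys. **136**, 231 (2009), and references therein; N. Crawford and D. Ioffe, Commun. Math. Phys. **296**, 447 (2010).
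23. C. M. Newman, in *Probability and Phase Transition*, edited by G. Grimmett (Kluwer, 1994), p. 247.
24. B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980); for this form, H. Duminil-Copin and V. Tassion, *ibid.* **343**, 725 (2016).
25. M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).
26. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
27. B. Shi, K. Kato and I. H. Kim, Ann. Phys. **418**, 168164 (2020).
28. See, for example, A. Kapustin and N. Sopenko, J. Math. Phys. **61**, 101901 (2020).
29. P. Hayden, R. Jozsa, D. Petz and A. Winter, Commun. Math. Phys. **246**, 359 (2004).
30. W. Pusz and S. L. Woronowicz, Rep. Math. Phys. **8**, 159 (1975). For states which need not be faithful, see S. Yamagami, arXiv:0801.0858, Secs. 1–3. Section 4 there contains a related convergence argument.
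31. R. Alicki and M. Fannes, J. Phys. A **37**, L55 (2004).
32. S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).
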